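\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Rek}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Critical Hartree equations in convex domains]{Non-uniqueness of positive solutions for critical Hartree equations in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35A02, 35J61, 35B33, 35B25}
\keywords{Hartree equation; Brezis--Nirenberg problem; Convex domain; Non-uniqueness; Dimension reduction.}

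\begin{abstract}
We consider the critical Hartree equation
\begin{equation*}
-\Delta u=\Big(\int_{\Omega}\frac{u^{2_{\mu}^\ast}(x')}{|x-x'|^{\mu}}dx'\Big)u^{2_{\mu}^\ast-1}+\ve u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation*}
where $\Omega\subset\R^N$ is bounded and convex, $2_\mu^\ast=\frac{2N-\mu}{N-2}$ and $0<\ve<\lambda_1$. The local Brezis--Nirenberg problem is expected to have at most one positive solution in such a domain. We show that this fails for the Hartree equation in every dimension $N\geq6$. If $4<\mu<N-\frac{2}{N-3}$, flat ellipsoids carry two least energy solutions for a suitable $\ve$. If in addition $\mu\geq5$, with one short interval excluded for $N=7$, the number of positive solutions in an ellipsoid can be arbitrarily large. Both endpoints of the first range are sharp in the following sense. For every other $\mu\in(0,N)$, the least energy solution is unique in every smooth convex domain as soon as $\lambda_1-\ve\leq c(N,\mu)(\lambda_2-\lambda_1)$. Inside the range no such constant exists.
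\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and main results}

Let $\Omega\subset\R^N$ be a smooth bounded domain, and let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $-\Delta$ in $\Omega$. Brezis and Nirenberg \cite{BN} showed that for $N\geq4$ the problem
\begin{equation}\label{BN}
\begin{cases}
-\Delta u=u^{\frac{N+2}{N-2}}+\ve u,\quad u>0,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
is solvable for every $\ve\in(0,\lambda_1)$. Han \cite{Han} and Rey \cite{Rey} proved that, as $\ve\to0$, the least energy solutions concentrate at a critical point of the Robin function.

The number of solutions depends on the shape of $\Omega$. In a ball there is only one, see Kwong and Li \cite{KL}, Zhang \cite{Zhang} and Srikanth \cite{Sri}. For small $\ve$, Glangetas \cite{Gla} proved local uniqueness at a nondegenerate critical point of the Robin function when $N\geq5$. Still for small $\ve$, Cerqueti and Grossi \cite{CG} obtained uniqueness in symmetric domains that are convex in the coordinate directions, and Cao, Luo and Peng \cite{CLP} treated convex domains with $N\geq6$. A long-standing conjecture, see Dancer \cite{Dan} and Damascelli, Grossi and Pacella \cite{DGP}, predicts that convexity alone forces uniqueness for equations of this type with a critical or subcritical power. For the planar Lane--Emden equation, Lin \cite{Lin} proved this for least energy solutions, and the recent papers \cite{CLPZZ,BCDT} prove it for all positive solutions.

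The subject of this paper is the nonlocal counterpart of \eqref{BN},
\begin{equation}\label{NC}
\begin{cases}
-\Delta u=\displaystyle\Big(\int_{\Omega}\frac{u^{q}(x')}{|x-x'|^{\mu}}dx'\Big)u^{q-1}+\ve u,\quad u>0,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega,
\end{cases}
\qquad q:=2_\mu^\ast=\frac{2N-\mu}{N-2},
\end{equation}
where $N\geq4$ and $0<\mu<N$. To describe its variational structure, put
\begin{equation*}
\cB(F,G)=\iint\frac{F(x)G(x')}{|x-x'|^\mu}dxdx',\qquad
\|u\|_{HL}=\cB(|u|^q,|u|^q)^{\frac1{2q}},\qquad
E_\ve(u)=\int_\Omega\big(|\nabla u|^2-\ve u^2\big).
\end{equation*}
The Hardy--Littlewood--Sobolev and Sobolev inequalities give $S_{H,L}\|u\|_{HL}^2\leq\|\nabla u\|_2^2$ on $\R^N$, with a best constant $S_{H,L}>0$. The form $\cB$ is positive definite \cite{LL}. Hence $|F|_{\cB}:=\cB(F,F)^{1/2}$ is a Hilbert norm, and $|F|\leq G$ implies $|F|_\cB\leq|G|_\cB$. It follows from convexity and Young's inequality that $\|\cdot\|_{HL}$ is a norm and that
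\begin{equation}\label{holder}
\big||u|^{q-j}|w|^j\big|_{\cB}\leq\|u\|_{HL}^{q-j}\|w\|_{HL}^j,\qquad 0\leq j\leq q.
\end{equation}
We set
\begin{equation}\label{Seps}
S_\ve:=\inf\big\{E_\ve(u):u\in H_0^1(\Omega),\ \|u\|_{HL}=1\big\}.
\end{equation}
The following facts are due to Gao and Yang.

\begin{Pro}[\cite{GY}]\label{ProGY}
Let $N\geq4$, $0<\mu<N$ and $0<\ve<\lambda_1$. Then $0<S_\ve<S_{H,L}$. Moreover, if $u_n\rightharpoonup u$ in $H_0^1(\Omega)$, then $\|u_n\|_{HL}^{2q}-\|u_n-u\|_{HL}^{2q}\to\|u\|_{HL}^{2q}$.
\end{Pro}

If $u$ is the weak limit of a minimizing sequence and $t=\|u\|_{HL}^{2q}$, Proposition \ref{ProGY} gives $S_\ve\geq S_\ve t^{1/q}+S_{H,L}(1-t)^{1/q}$, so that $t=1$. Thus minimizing sequences for \eqref{Seps} are relatively compact in $H_0^1(\Omega)$. Each nonnegative minimizer, multiplied by $S_\ve^{1/(2q-2)}$, solves \eqref{NC}. These are the \emph{least energy solutions}.

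The results known for \eqref{NC} run parallel to the local theory. Yang and Zhao \cite{YZ} located the blow-up point as $\ve\to0$ at a critical point of the Robin function, and Yang, Ye and Zhao \cite{YYZ} constructed single bubble solutions. Squassina, Yang and Zhao \cite{SYZ} used local Pohozaev identities to prove that such solutions are locally unique for small $\ve$, when $N\geq6$ and $\mu\in(0,4)$ lies in a range where the bubble is nondegenerate. In the whole space, uniqueness for the subcritical Choquard equation has recently been established in \cite{FLZ,XZZ,Ma}.

These results lead to the global question: \emph{does \eqref{NC} have only one solution when $\Omega$ is convex and $\ve\in(0,\lambda_1)$ is arbitrary?} We show that the answer is negative, even for ellipsoids. For $1\leq k\leq N-1$ and $a>1$ let
\begin{equation*}
\Omega_{k,a}:=\Big\{(z,y)\in\R^k\times\R^{N-k}:\ \frac{|z|^2}{a^2}+|y|^2<1\Big\},
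\end{equation*}
and let $\nu$ be the first Dirichlet eigenvalue of the unit ball of $\R^{N-k}$. Our first result says that there is no bound on the number of solutions.

\begin{Thm}\label{Thm1}
Let $N\geq6$ and $5\leq\mu<N-\frac2{N-3}$. If $N=7$, assume also $\mu\notin[\frac{17}3,6)$. Let $k\geq3$ be the smallest integer with $2_\mu^\ast>\frac{k}{k-2}$. Then there is $\lambda_\ast\in[0,k)$ with the following property. For every $m\in\mathbb N$ there exist $a_m,\eta_m>0$ such that problem \eqref{NC} in $\Omega_{k,a}$ has at least $m$ distinct classical solutions whenever
\begin{equation*}
a\geq a_m,\qquad \ve=\nu+\frac{\lambda\sqrt\nu}{a},\qquad|\lambda-\lambda_\ast|\leq\eta_m.
\end{equation*}
\end{Thm}

The theorem covers, for instance, $N=6$, $\mu=5$, and the Newtonian kernel $\mu=N-2$ for all $N\geq7$. Uniqueness fails even among least energy solutions, and it does so in the larger range
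\begin{equation}\label{star}
4<\mu<N-\frac2{N-3},\qquad\text{or equivalently}\qquad 2_\mu^\ast<\min\{2,\,N+1-\mu\}.
\end{equation}
For $N\geq4$ this range is nonempty exactly when $N\geq6$.

\begin{Thm}\label{Thm2}
Let $N\geq6$ and assume \eqref{star}. For every sufficiently large $a$ there is $\ve_a\in(0,\lambda_1)$ such that problem \eqref{NC} in $\Omega_{N-1,a}$ with $\ve=\ve_a$ has at least two least energy solutions. Moreover,
\begin{equation*}
\frac{\lambda_1-\ve_a}{\lambda_2-\lambda_1}\to0\qquad\text{as }a\to\infty.
\end{equation*}
\end{Thm}

Outside the range \eqref{star}, no family of convex domains behaves in this way.

\begin{Thm}\label{Thm3}
Let $N\geq4$ and $0<\mu<N$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\mu\leq4$ or $\mu\geq N-\frac2{N-3}$.
\item[(ii)] There is $c=c(N,\mu)>0$ such that, for every smooth bounded convex domain $\Omega\subset\R^N$ and every $\ve\in(0,\lambda_1)$ with $\lambda_1-\ve\leq c(\lambda_2-\lambda_1)$, problem \eqref{NC} has exactly one least energy solution.
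\end{itemize}
\end{Thm}

\begin{Rek}\rm
The condition $\mu\leq4$ is common in the literature on \eqref{NC}, because it makes the nonlinearity differentiable. Theorem \ref{Thm3} shows that for $N\geq6$ the set of solutions itself changes at $\mu=4$.
\end{Rek}

\begin{Rek}\rm
The proof of Theorem \ref{Thm1} uses only that $5\leq k\leq\mu<N$ and $\frac k{k-2}<q\leq\frac{k-1}{k-3}$. It therefore also gives arbitrarily many positive solutions in ellipsoids for all subcritical exponents $q$ in this range.
\end{Rek}

\begin{Rek}\rm
We do not decide whether, in case (i) of Theorem \ref{Thm3}, uniqueness holds in convex domains for all $\ve$. Nor do we decide the conjecture for the local problem \eqref{BN}. For the values of $\mu$ in \eqref{star} that are left out of Theorem \ref{Thm1}, we obtain two solutions but not arbitrarily many.
\end{Rek}

The proofs rest on one observation. If $a$ is large and $\ve$ is close to $\lambda_1$, the thin variables $y$ are frozen in their lowest mode, and an equation in $\R^k$ remains. For \eqref{BN} this equation is subcritical, since the Sobolev exponent grows when the dimension drops. The Hartree exponent $2+\frac{4-\mu}{N-2}$ moves in the opposite direction when $\mu>4$, and the reduced equation can be \emph{supercritical}. If $k\leq\mu$, the kernel also collapses to a Dirac mass in the long variables, and the reduced equation is
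\begin{equation}\label{GP}
-\Delta U+|\xi|^2U=\lambda U+U^{p}\quad\text{in }\R^k,\qquad p=2q-1.
\end{equation}
Radial solutions of supercritical equations spiral around a singular solution. In a ball this was shown by Budd and Norbury \cite{BuN}, Dolbeault and Flores \cite{DF} and Guo and Wei \cite{GW}. For \eqref{GP}, the singular solution was found by Hadj Selem, Kikuchi and Wei \cite{HKW}, and the oscillation was studied in \cite{BFPS,BH}. We need a version that survives perturbation, with no nondegeneracy hypothesis. We prove it by counting intersections, as Miyamoto \cite{Miy} does in a ball, and converting each sign change into an odd Leray--Schauder degree. The use of degree also avoids linearizing the power $u^{q-1}$, which is not Lipschitz.

Theorem \ref{Thm2} follows from a barrier that separates minimizers close to the first eigenfunction from those nearly orthogonal to it. Theorem \ref{Thm3} follows from a Sobolev type inequality that is uniform over all convex domains.

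\medskip
\noindent{\bf Notation.} We write $\|\cdot\|_r$ for the $L^r$ norm and $s_\pm=\max\{\pm s,0\}$. Functions are extended by zero outside their domains. The letters $C,c$ denote positive constants which may change from line to line and do not depend on the small parameter $\delta$ introduced below.

\medskip
Section 2 describes the limit of flat ellipsoids. Theorem \ref{Thm1} is proved in Section 3, and Theorems \ref{Thm2} and \ref{Thm3} in Section 4. The analysis of \eqref{GP} is carried out in Section 5. Two estimates needed for Theorem \ref{Thm3} are proved in Appendices A and B.

\section{Dimension reduction in flat ellipsoids}

Fix $1\leq k\leq N-1$ and put $d=N-k$. Let $B$ be the unit ball of $\R^d$, and let $\chi>0$ be its first Dirichlet eigenfunction, with $\|\chi\|_2=1$. We set $\delta^2=\sqrt\nu/a$ and always assume that $\delta$ is small. The change of variables $\xi=\delta z$ maps $\Omega_{k,a}$ onto
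\begin{equation*}
D_\delta=\big\{(\xi,y):|y|<r_\delta(\xi)\big\}\subset\Sigma:=\R^k\times B,\qquad r_\delta(\xi)=\Big(1-\frac{\delta^2|\xi|^2}{\nu}\Big)_+^{1/2}.
\end{equation*}
For $\ve=\nu+\delta^2\lambda$ it turns $-\Delta-\ve$ into $\delta^2(A_\delta-\lambda)$, where
\begin{equation*}
A_\delta=-\Delta_\xi+\delta^{-2}(-\Delta_y-\nu)
\end{equation*}
with Dirichlet conditions on $\partial D_\delta$.

\subsection{The linear part}
Let $\cQ_\delta$ be the quadratic form of $A_\delta$, let $\Lambda_{1,\delta}<\Lambda_{2,\delta}$ be its first two eigenvalues, and let $\varphi_\delta>0$ be its first eigenfunction, with $\|\varphi_\delta\|_2=1$. Let $A_0=-\Delta+|\xi|^2$ on $\R^k$, with form $\cQ_0$. Its first eigenvalue is $k$, with a normalized Gaussian eigenfunction $\varphi_0$, and its second eigenvalue is $k+2$. For $f\in L^2(\Sigma)$ we put $Pf=\int_Bf(\cdot,y)\chi(y)dy$. Spectral limits of the following kind are well known, see \cite{FS}.

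\begin{Lem}\label{Lem21}
\begin{itemize}
\item[(i)] If $\delta\to0$ and $\lambda\to\bar\lambda<k$, then $(A_\delta-\lambda)^{-1}$ converges in operator norm on $L^2(\Sigma)$ to the compact operator $f\mapsto\chi\,(A_0-\bar\lambda)^{-1}Pf$.
\item[(ii)] There is $C_\ast$ such that, if $|\lambda|\leq k+1$ and $(A_\delta-\lambda)v=f\in L^2\cap L^N$, then
\begin{equation}\label{Linf}
\|v\|_\infty\leq C_\ast\big(\|v\|_2+\|f\|_N\big).
\end{equation}
The same holds for $A_0$.
\item[(iii)] As $\delta\to0$, we have $\Lambda_{1,\delta}\to k$, $\Lambda_{2,\delta}\to k+2$, $\varphi_\delta\to\varphi_0\chi$ in $L^2(\Sigma)$, and $\|\varphi_\delta\|_1+\|\varphi_\delta\|_\infty\leq C$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) The section of $D_\delta$ at $\xi$ has first eigenvalue $\nu r_\delta^{-2}\geq\nu+\delta^2|\xi|^2$. Hence
\begin{equation}\label{coer}
\cQ_\delta(v)\geq\int\big(|\nabla_\xi v|^2+|\xi|^2v^2\big)\geq k\|v\|_2^2,\qquad
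\int\big(|\nabla_yv|^2-\nu v^2\big)\leq\delta^2\cQ_\delta(v).
\end{equation}
So every sequence with $\delta\to0$ and $\cQ_\delta(v_\delta)\leq C$ is relatively compact in $L^2(\Sigma)$. Along a convergent subsequence the limit has the form $U\chi$, and $\cQ_0(U)\leq\liminf\cQ_\delta(v_\delta)$.

Conversely, for $U\in C_c^\infty(\R^k)$ let $v_\delta=U(\xi)\chi(y/r_\delta(\xi))$. Then
\begin{equation*}
\delta^{-2}\int\big(|\nabla_yv_\delta|^2-\nu v_\delta^2\big)dy=r_\delta^{d-2}|\xi|^2U^2,
\end{equation*}
and $r_\delta\to1$ in $C^1$ on the support of $U$. Thus $v_\delta\to U\chi$ in $L^2$ and $\cQ_\delta(v_\delta)\to\cQ_0(U)$.

Now let $f_\delta\rightharpoonup f$ in $L^2(\Sigma)$. The function $(A_\delta-\lambda)^{-1}f_\delta$ minimizes $\cQ_\delta(v)-\lambda\|v\|_2^2-2\int f_\delta v$, and its $\cQ_\delta$-energy is bounded by \eqref{coer}. By the two facts above, it converges strongly to $U\chi$, where $U$ minimizes $\cQ_0(U)-\bar\lambda\|U\|_2^2-2\int UPf$. Since the weakly convergent sequence $f_\delta$ was arbitrary and the limit operator is compact, the convergence holds in norm.

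(ii) By domain monotonicity, $0\leq e^{-tA_\delta}\leq e^{t\Delta_\xi}\otimes e^{t\delta^{-2}(\Delta_y+\nu)}$, where the last factor is the Dirichlet semigroup of $B$. For $r\geq2$ and $s>0$, the norm of $e^{s(\Delta_y+\nu)}$ from $L^r(B)$ to $L^\infty(B)$ is at most $C(1+s^{-d/2r})$. Therefore $\|e^{-tA_\delta}\|_{L^r\to L^\infty}\leq Ct^{-N/2r}$ for $t\leq1$. The estimate now follows from
\begin{equation*}
v=e^{\lambda}e^{-A_\delta}v+\int_0^1e^{\lambda t}e^{-tA_\delta}f\,dt .
\end{equation*}
For $A_0$ we use $0\leq e^{-tA_0}\leq e^{t\Delta}$.

(iii) The three limits follow from (i), and the $L^\infty$ bound from (ii). Testing the eigenvalue equation with $e^{2|\xi|}\varphi_\delta$ gives $\cQ_\delta(e^{|\xi|}\varphi_\delta)=(\Lambda_{1,\delta}+1)\|e^{|\xi|}\varphi_\delta\|_2^2$. By \eqref{coer}, $\int(|\xi|^2-k-2)e^{2|\xi|}\varphi_\delta^2\leq0$. Hence $\|e^{|\xi|}\varphi_\delta\|_2\leq C$, which gives the $L^1$ bound.
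\end{proof}

\subsection{The nonlocal term}
Define
\begin{equation*}
K_\delta(\xi,y)=\frac1{m_\delta\,(|\xi|^2+\delta^2|y|^2)^{\mu/2}},\qquad
m_\delta=\begin{cases}1,&\mu<k,\\ \ln(1/\delta),&\mu=k,\\ \delta^{k-\mu},&\mu>k,\end{cases}
\end{equation*}
and $\cK_\delta F=\mathbf 1_{D_\delta}\,K_\delta\ast(\mathbf 1_{D_\delta}F)$. If $u(z,y)=v(\delta z,y)$, then in $\Omega_{k,a}$
\begin{equation}\label{scale}
\big(|\cdot|^{-\mu}\ast|u|^q\big)(z,y)=\delta^{\mu-k}m_\delta\,\big(\cK_\delta|v|^q\big)(\delta z,y).
\end{equation}

\begin{Lem}\label{Lem22}
\begin{itemize}
\item[(i)] If $r\geq1$ and $\mu r>k$, then $\|\cK_\delta F\|_r\leq C(\|F\|_1+\|F\|_r)$.
\item[(ii)] Let $\mu\geq k$. Then the operators $\cK_\delta$ are uniformly bounded on $L^r(\Sigma)$ for $1\leq r\leq\infty$. Moreover there is $c_0>0$ such that, for $1<r<\infty$ and $F\in L^r(\Sigma)$,
\begin{equation*}
\cK_\delta F\to\cK_0F:=c_0\int_B\frac{F(\xi,y')}{|y-y'|^{\mu-k}}dy'\qquad\text{in }L^r(\Sigma).
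\end{equation*}
\end{itemize}
\end{Lem}

\begin{proof}
Only the values of $K_\delta$ for $|y|\leq2$ and $|\xi|\leq2\sqrt\nu/\delta$ matter. Put $\kappa_{\delta,\rho}(y)=\int_{|\xi|\leq\rho}K_\delta\, d\xi$.
\begin{itemize}
\item If $\mu<k$, then $\kappa_{\delta,1}\leq C$.
\item If $\mu=k$ and $\rho\geq2\delta$, then $m_\delta\kappa_{\delta,\rho}(y)=c_0\ln\frac{\rho}{\delta|y|}+O(1)$, with $c_0=|\mathbb S^{k-1}|$.
\item If $\mu>k$, then $\kappa_{\delta,\rho}(y)$ increases to $c_0|y|^{k-\mu}$ as $\rho/\delta\to\infty$, with $c_0=\int_{\R^k}(1+|\xi|^2)^{-\mu/2}d\xi$. This limit is locally integrable, since $\mu-k<d$.
\end{itemize}
In all cases $K_\delta\mathbf 1_{\{|\xi|\leq1\}}$ is bounded in $L^1$, and $K_\delta\leq m_\delta^{-1}|\xi|^{-\mu}$. Young's inequality gives (i).

Let $\mu\geq k$. The choice $\rho=2\sqrt\nu/\delta$ shows that the whole kernel is bounded in $L^1$, which gives the uniform bound. It then suffices to prove the convergence for $F\in C_c(\Sigma)$. Fix $\rho\in(0,1)$. Since $m_\delta\to\infty$ and $\mu r>k$, the part $|\xi|>\rho$ of the kernel tends to zero in $L^r$, and so does its contribution. The contribution of the part $|\xi|\leq\rho$ is supported in a fixed bounded set. Since $\kappa_{\delta,\rho}\to c_0|y|^{k-\mu}$ in $L^1(\{|y|\leq2\})$, it differs from $\cK_0F$ by at most $C\omega(\rho)+o(1)$ uniformly in $D_\delta$, where $\omega$ is the modulus of continuity of $F$. Finally, $D_\delta$ increases to $\Sigma$. We let $\delta\to0$ and then $\rho\to0$.
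\end{proof}

\section{Multiplicity of positive solutions}

The next lemma contains all that we need about the limit equation \eqref{GP}. Its proof is given in Section 5.

\begin{Lem}\label{Lem31}
Let $k\geq5$ and $\frac{k+2}{k-2}<p\leq\frac{k+1}{k-3}$. There exist $\lambda_\ast\in[0,k)$ and infinitely many pairwise disjoint nonempty sets $Z_j$ of positive radial solutions of \eqref{GP} with $\lambda=\lambda_\ast$, each compact in $L^2\cap L^\infty$, with the following property.

Let $g:\R\to\R$ be continuous and bounded, with $g(s)=s_+^p$ for $s\leq1+\max_{Z_j}\|U\|_\infty$. Let $T(U)=(A_0-\lambda_\ast)^{-1}g(U)$, and let $\cO$ be the open $\rho$-neighbourhood of $Z_j$ in $L^2_{\rm rad}(\R^k)$. If $\rho>0$ is small, then every fixed point of $T$ in $\overline{\cO}$ belongs to $Z_j$, and $\deg(I-T,\cO,0)$ is odd.
\end{Lem}

\begin{proof}[\bf Proof of Theorem \ref{Thm1}]
We divide the proof into four steps.

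\smallskip\noindent
{\bf Step 1.} \emph{The exponents.} For $j\geq3$ the inequality $q>\frac j{j-2}$ reads
\begin{equation*}
(N+2-\mu)(j-2)>2(N-2).
\end{equation*}
We check it for $j=\lfloor\mu\rfloor\geq5$. If $j=N-1$, it says $\mu<N-\frac2{N-3}$. If $j\leq N-2$, the left side exceeds $(N+1-j)(j-2)\geq3(N-4)$, which is enough for $N\geq8$. In the remaining case $N=7$, $j=5$, it says $\mu<\frac{17}3$.

Hence $k\leq\mu$. Since $q<2$, we have $k\geq5$, and the minimality of $k$ gives $q\leq\frac{k-1}{k-3}$. Thus Lemma \ref{Lem22}(ii) applies, and so does Lemma \ref{Lem31} with $p=2q-1$. We choose $m$ of its sets, call them $Z_1,\dots,Z_m$, and denote their union by $Z$.

\smallskip\noindent
{\bf Step 2.} \emph{A truncated problem.} Let
\begin{equation*}
\gamma=c_0\int_B\int_B\frac{\chi^q(y)\chi^q(y')}{|y-y'|^{\mu-k}}dydy',\qquad
u(z,y)=\Big(\frac{\delta^{2+k-\mu}}{\gamma m_\delta}\Big)^{\frac1{2q-2}}v(\delta z,y).
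\end{equation*}
By \eqref{scale}, problem \eqref{NC} with $\ve=\nu+\delta^2\lambda$ becomes
\begin{equation}\label{resc}
(A_\delta-\lambda)v=\gamma^{-1}(\cK_\delta v^q)\,v^{q-1},\qquad v>0\quad\text{in }D_\delta.
\end{equation}
Fix a number $M$ such that, for all $U\in Z$,
\begin{equation}\label{M}
M>\|\chi\|_\infty\big(1+\|U\|_\infty\big),\qquad
M>C_\ast\Big(\|U\|_2+\big\|\gamma^{-1}(U\chi)^{q-1}\cK_0(U\chi)^q\big\|_N\Big).
\end{equation}
Put $\tau(s)=\min\{s_+,M\}$ and, for $\delta\geq0$,
\begin{equation*}
\cN_\delta(v)=\gamma^{-1}\big(\cK_\delta\,\tau(v)^q\big)\,\tau(v)^{q-1}.
\end{equation*}
Let $X$ be the space of functions in $L^2(\Sigma)$ that are radial in $\xi$. The map $\tau$ is continuous and bounded from $L^2$ to $L^{2p}$, and $\frac q{2p}+\frac{q-1}{2p}=\frac12$. By Lemma \ref{Lem22}(ii) and H\"older's inequality, each $\cN_\delta:X\to X$ is continuous, $\|\cN_\delta(v)\|_2\leq C\|v\|_2$, $\|\cN_\delta(v)\|_\infty\leq C$, and
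\begin{equation}\label{Nconv}
\delta\to0,\quad v_\delta\to v\text{ in }X\qquad\Longrightarrow\qquad\cN_\delta(v_\delta)\to\cN_0(v)\text{ in }L^2\cap L^N.
\end{equation}
For $\lambda<k$ we consider the compact maps
\begin{equation*}
T_{\delta,\lambda}=(A_\delta-\lambda)^{-1}\cN_\delta,\qquad T_0=\chi\,(A_0-\lambda_\ast)^{-1}P\cN_0
\end{equation*}
from $X$ to itself.

\smallskip\noindent
{\bf Step 3.} \emph{The degree.} We have $P\cN_0(U\chi)=g(U)$, where
\begin{equation*}
g(s)=\frac{c_0}\gamma\int_B\int_B\frac{\tau(s\chi(y'))^q\,\tau(s\chi(y))^{q-1}\chi(y)}{|y-y'|^{\mu-k}}dydy'.
\end{equation*}
This function is continuous and bounded, and equals $s_+^p$ for $s\leq M/\|\chi\|_\infty$. By \eqref{M} it is admissible in Lemma \ref{Lem31}.

Let $\cO_j$ be the open $\rho$-neighbourhood of $Z_j\chi$ in $X$. We take $\rho$ so small that Lemma \ref{Lem31} applies and that the sets $\cO_j$ are disjoint and do not contain $0$. The range of $T_0$ lies in $\{U\chi:U\in L^2_{\rm rad}\}$. Hence the fixed points of $T_0$ in $\overline{\cO}_j$ lie in $Z_j\chi$, and $\deg(I-T_0,\cO_j,0)$ is odd by the reduction property of the degree.

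Suppose that, along a sequence $(\delta,\lambda)\to(0,\lambda_\ast)$,
\begin{equation}\label{homot}
v_\delta=s_\delta T_{\delta,\lambda}(v_\delta)+(1-s_\delta)T_0(v_\delta),\qquad v_\delta\in\overline{\cO}_j,\quad s_\delta\in[0,1].
\end{equation}
By Lemma \ref{Lem21}(i), $v_\delta$ lies within $o(1)$ of a fixed compact set. By \eqref{Nconv}, every limit point is a fixed point of $T_0$, and so belongs to $Z_j\chi$. In particular \eqref{homot} has no solution on $\partial\cO_j$ when $(\delta,\lambda)$ is close to $(0,\lambda_\ast)$. By homotopy invariance, $T_{\delta,\lambda}$ then has a fixed point $v_j\in\cO_j$ for each $j=1,\dots,m$. Moreover $\operatorname{dist}_X(v_j,Z_j\chi)\to0$ as $(\delta,\lambda)\to(0,\lambda_\ast)$.

\smallskip\noindent
{\bf Step 4.} \emph{Removal of the truncation.} By \eqref{Linf}, \eqref{Nconv} and \eqref{M},
\begin{equation*}
\limsup_{(\delta,\lambda)\to(0,\lambda_\ast)}\|v_j\|_\infty\leq C_\ast\max_{U\in Z}\big(\|U\|_2+\|\cN_0(U\chi)\|_N\big)<M.
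\end{equation*}
Since $\lambda<k\leq\Lambda_{1,\delta}$, the resolvent preserves positivity, so $v_j\geq0$. Hence $\tau(v_j)=v_j$ for $(\delta,\lambda)$ close to $(0,\lambda_\ast)$. As $v_j\neq0$, the strong maximum principle shows that $v_j$ solves \eqref{resc}. It is bounded, hence classical by elliptic regularity. The $m$ solutions are distinct because the sets $\cO_j$ are disjoint. Recalling that $\delta^2=\sqrt\nu/a$, we obtain the theorem.
\end{proof}

\section{Least energy solutions}

\subsection{The non-uniqueness result}
In this subsection $k=N-1$ and \eqref{star} holds, so that $1<q<2$. Put
\begin{equation*}
\cB_\delta(F,G)=\int_{D_\delta} F\,\cK_\delta G,\qquad\cD_\delta(v)=\cB_\delta(|v|^q,|v|^q).
\end{equation*}
The form $\cB_\delta$ is a rescaling of $\cB$, so it also defines a monotone Hilbert norm. We first show that $\cD_\delta$ splits additively when a function that is small in $L^2$ is added to $\varphi_\delta$.

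\begin{Lem}\label{Lem41}
We have $c\leq\cD_\delta(\varphi_\delta)\leq C$. Moreover, suppose that $\delta\to0$, $0\leq t_\delta\leq C$, $h_\delta\in H_0^1(D_\delta)$, $\|h_\delta\|_2\to0$ and $\cD_\delta(t_\delta\varphi_\delta+h_\delta)=1$. Then
\begin{equation*}
\cD_\delta(t_\delta\varphi_\delta)+\cD_\delta(h_\delta)\to1.
\end{equation*}
\end{Lem}

\begin{proof}
Let $r=\frac2{2-q}=\frac{2(N-2)}{\mu-4}$. Then $\mu r>2(N-2)>k$. By Lemmas \ref{Lem21}(iii) and \ref{Lem22}(i), $\|\cK_\delta\varphi_\delta^q\|_r\leq C$. H\"older's inequality gives
\begin{equation}\label{cross}
\cB_\delta(\varphi_\delta^q,|h|^q)\leq C\|h\|_2^q\qquad\text{for all }h\in L^2.
\end{equation}
The choice $h=\varphi_\delta$ yields the upper bound. The lower bound follows from the convergence $\varphi_\delta^q\to(\varphi_0\chi)^q$ in $L^2$, by Fatou's lemma if $\mu<k$ and by Lemma \ref{Lem22}(ii) if $\mu\geq k$.

Write $f=t_\delta\varphi_\delta$ and $h=h_\delta$. Since $1<q<2$,
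\begin{equation*}
\big||f+h|^q-f^q-|h|^q\big|\leq C\max\{f,|h|\}^{q-1}\min\{f,|h|\}\leq CF,\qquad F:=(f|h|)^{q/2}.
\end{equation*}
For any two points $x,x'$ we have $2F(x)F(x')\leq f^q(x)|h|^q(x')+f^q(x')|h|^q(x)$. By \eqref{cross},
\begin{equation*}
\cB_\delta(F,F)\leq\cB_\delta(f^q,|h|^q)\to0.
\end{equation*}
So the Hilbert norm of $f^q+|h|^q$ tends to $1$. Its square equals $\cD_\delta(f)+\cD_\delta(h)+o(1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm2}]
Let $u(z,y)=v(\delta z,y)$ and $\ve=\nu+\delta^2\lambda$. By \eqref{scale},
\begin{equation*}
\frac{E_\ve(u)}{\|u\|_{HL}^2}=\Gamma_\delta\,\frac{\cQ_\delta(v)-\lambda\|v\|_2^2}{\cD_\delta(v)^{1/q}},\qquad
\Gamma_\delta^q=\frac{\delta^{q(2-k)+2k-\mu}}{m_\delta}=\frac{\delta^{q-2}}{m_\delta}.
\end{equation*}
For $\mu>k$ the last expression is $\delta^{q-(N+1-\mu)}$. Thus \eqref{star} says exactly that $\Gamma_\delta\to\infty$.

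Let $s=S_\ve/\Gamma_\delta$. By a minimizer at $\lambda$ we mean a function $v\geq0$ with $\cD_\delta(v)=1$ and $\cQ_\delta(v)-\lambda\|v\|_2^2=s$. Write $v=t\varphi_\delta+h$, with $t>0$ and $h\perp\varphi_\delta$ in $L^2$, and set
\begin{equation*}
\vartheta(v)=\cD_\delta(t\varphi_\delta).
\end{equation*}
By Proposition \ref{ProGY} and Lemma \ref{Lem21}(iii),
\begin{equation}\label{split}
\frac{S_{H,L}}{\Gamma_\delta}\geq s=(\Lambda_{1,\delta}-\lambda)t^2+\big(\cQ_\delta(h)-\lambda\|h\|_2^2\big),\qquad\cQ_\delta(h)-\lambda\|h\|_2^2\geq\|h\|_2^2.
\end{equation}
We let $\lambda$ vary in $J_\delta=[\Lambda_{1,\delta}-C_0/\Gamma_\delta,\ \Lambda_{1,\delta})$, where $C_0$ is a large constant.

At the left endpoint of $J_\delta$, \eqref{split} gives $t^2\leq S_{H,L}/C_0$. By Lemma \ref{Lem41} we can fix $C_0$, independently of $\delta$, so that every minimizer there has $\vartheta<\frac12$.

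If $\delta$ is fixed and $\lambda\uparrow\Lambda_{1,\delta}$, then $s\to0$, as the test function $\varphi_\delta$ shows. By \eqref{split}, $h\to0$ in $H_0^1(D_\delta)$, and therefore $\vartheta\to1$.

We claim that, for small $\delta$, no minimizer at any $\lambda\in J_\delta$ has $\vartheta=\frac12$. Suppose that such minimizers exist along a sequence $\delta\to0$. Then $t$ is bounded by Lemma \ref{Lem41}, and $\|h\|_2\to0$ by \eqref{split}. So Lemma \ref{Lem41} gives $\cD_\delta(h)\to\frac12$. Applying the definition of $s$ to $t\varphi_\delta$ and to $h$ in \eqref{split}, we find
\begin{equation*}
s\geq s\,\cD_\delta(t\varphi_\delta)^{1/q}+s\,\cD_\delta(h)^{1/q}=s\big(2^{1-1/q}+o(1)\big).
\end{equation*}
This is impossible, since $s>0$ and $q>1$.

Fix a small $\delta$. Let $J^-$ and $J^+$ be the sets of $\lambda\in J_\delta$ that admit a minimizer with $\vartheta\leq\frac12$ and with $\vartheta\geq\frac12$, respectively. They are nonempty and cover $J_\delta$. They are also closed in $J_\delta$: minimizers at parameters tending to $\lambda$ form a minimizing sequence at $\lambda$, and such sequences are relatively compact. Since $J_\delta$ is connected, there is $\lambda\in J^-\cap J^+$. By the claim, the two minimizers at this $\lambda$ are different. For $\ve_a=\nu+\delta^2\lambda$ we have
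\begin{equation*}
\frac{\lambda_1-\ve_a}{\lambda_2-\lambda_1}=\frac{\Lambda_{1,\delta}-\lambda}{\Lambda_{2,\delta}-\Lambda_{1,\delta}}\leq\frac{C_0}{\Gamma_\delta}\to0.\qedhere
\end{equation*}
\end{proof}

\subsection{The uniqueness result}
In this subsection $\Omega$ is any smooth bounded convex domain, and the constants depend only on $N$ and $\mu$. Let $\varphi>0$ be the first eigenfunction of $\Omega$, with $\|\varphi\|_2=1$. After a rigid motion,
\begin{equation}\label{axes}
\int x_i\varphi^2=0,\qquad\int x_ix_j\varphi^2=L_i^2\delta_{ij},\qquad0<L_1\leq\dots\leq L_N.
\end{equation}
Let $L=\operatorname{diag}(L_1,\dots,L_N)$, and write $\tilde w(\xi)=(\det L)^{1/2}w(L\xi)$. By the theorem of Brascamp and Lieb \cite{BL}, $\varphi$ is log-concave. So $\tilde\varphi^2$ is a log-concave probability density with mean zero and identity covariance. Such densities satisfy
\begin{equation}\label{iso}
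\tilde\varphi\leq C\quad\text{in }\R^N,\qquad\tilde\varphi\geq c\quad\text{in }\{|\xi|\leq r_0\},
\end{equation}
where $C,c,r_0>0$ depend only on $N$, see \cite[Theorem 5.14]{LV}. We also recall the identity
\begin{equation}\label{gs}
E_{\lambda_1}(f\varphi)=\int|\nabla f|^2\varphi^2\qquad\text{for Lipschitz }f.
\end{equation}
For $u\in H_0^1(\Omega)$ we put $u^\perp=u-(\int u\varphi)\varphi$.

\begin{Lem}\label{Lem42}
Let $\mu\leq4$ or $\mu\geq N-\frac2{N-3}$. Then
\begin{equation*}
\|u^\perp\|_{HL}^2\leq C\,\frac{\|\varphi\|_{HL}^2}{\lambda_2-\lambda_1}\,E_{\lambda_1}(u)\qquad\text{for all }u\in H_0^1(\Omega).
\end{equation*}
\end{Lem}

\begin{proof}
Let $w=u^\perp$. Then $E_{\lambda_1}(u)=E_{\lambda_1}(w)\geq(\lambda_2-\lambda_1)\|w\|_2^2$. The same inequality for $x_N\varphi$, together with \eqref{gs}, gives $L_N^2\leq(\lambda_2-\lambda_1)^{-1}$. By Lemma \ref{LemA2} in Appendix A,
\begin{equation*}
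\|\nabla\tilde w\|_2^2=\sum_{j=1}^NL_j^2\|\partial_jw\|_2^2\leq NL_N^2E_{\lambda_1}(w)+C\|w\|_2^2\leq\frac{C\,E_{\lambda_1}(u)}{\lambda_2-\lambda_1}.
\end{equation*}
On the other hand, Lemma \ref{LemB} in Appendix B and the lower bound in \eqref{iso} give $\|w\|_{HL}\leq C\|\varphi\|_{HL}\|\nabla\tilde w\|_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm3}]
If (i) fails, then (ii) fails by Theorem \ref{Thm2}. Assume (i), and put $\varkappa=\frac{\lambda_1-\ve}{\lambda_2-\lambda_1}$. Since $S_\ve\|\varphi\|_{HL}^2\leq\lambda_1-\ve$ and $E_{\lambda_1}\leq E_\ve$, Lemma \ref{Lem42} gives
\begin{equation}\label{key}
S_\ve\|u^\perp\|_{HL}^2\leq C\varkappa\,E_\ve(u)\qquad\text{for all }u\in H_0^1(\Omega).
\end{equation}
Let $u_1,u_2>0$ be minimizers of \eqref{Seps}, and let $w=u_1-u_2$. By \eqref{key}, $\|u_2^\perp\|_{HL}\leq\frac12$ if $\varkappa$ is small. Write $u_1=(1+t)u_2+h$ with $h\perp\varphi$. Then $1+t>0$ and $h=w^\perp-tu_2^\perp$. Since $\|u_1\|_{HL}=\|u_2\|_{HL}=1$,
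\begin{equation*}
|t|\leq\|h\|_{HL}\leq\|w^\perp\|_{HL}+\tfrac12|t|.
\end{equation*}
Hence $\|w\|_{HL}\leq4\|w^\perp\|_{HL}$, and \eqref{key} yields
\begin{equation}\label{one}
S_\ve\|w\|_{HL}^2\leq C\varkappa\,E_\ve(w).
\end{equation}

We now prove the reverse estimate
\begin{equation}\label{two}
E_\ve(w)\leq CS_\ve\|w\|_{HL}^2.
\end{equation}
Let $\Phi_i=|\cdot|^{-\mu}\ast u_i^q$ and $\bar u=\max\{u_1,u_2\}$, so that $\|\bar u\|_{HL}\leq2$. We test the equations $-\Delta u_i-\ve u_i=S_\ve\Phi_iu_i^{q-1}$ with $w$ and subtract. This gives $E_\ve(w)=S_\ve(I_1+I_2)$, where
\begin{equation*}
I_1=\int(\Phi_1-\Phi_2)\bar u^{q-1}w,\qquad
I_2=\int\big|u_1^{q-1}-u_2^{q-1}\big|\,\big(\Phi_2w_++\Phi_1w_-\big).
\end{equation*}
Since $|u_1^q-u_2^q|\leq q\bar u^{q-1}|w|$, inequality \eqref{holder} gives $|I_1|\leq C\|w\|_{HL}^2$. If $q\geq2$, then in the same way
\begin{equation*}
I_2\leq(q-1)\,\cB\big(\bar u^q,\bar u^{q-2}w^2\big)\leq C\|w\|_{HL}^2.
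\end{equation*}
If $q<2$, we use the inequality
\begin{equation*}
S_\ve\int\Phi_iu_i^{q-2}\zeta^2\leq E_\ve(\zeta),\qquad\zeta\in H_0^1(\Omega).
\end{equation*}
For $\zeta\in C_c^\infty(\Omega)$ it follows by testing the equation for $u_i$ with $\zeta^2/(u_i+\eta)$ and letting $\eta\downarrow0$. The general case follows from Fatou's lemma. By the concavity of $s\mapsto s^{q-1}$,
\begin{equation*}
S_\ve I_2\leq(q-1)S_\ve\int\big(\Phi_2u_2^{q-2}w_+^2+\Phi_1u_1^{q-2}w_-^2\big)\leq(q-1)\big(E_\ve(w_+)+E_\ve(w_-)\big)=(q-1)E_\ve(w).
\end{equation*}
This term can be absorbed because $q-1<1$. So \eqref{two} holds in both cases.

By \eqref{one} and \eqref{two}, $E_\ve(w)\leq C\varkappa E_\ve(w)$. Hence $w=0$ when $\varkappa\leq c(N,\mu)$.
\end{proof}

\section{Proof of Lemma \ref{Lem31}}

We study the radial equation
\begin{equation}\label{ode}
u''+\frac{k-1}ru'+(\lambda-r^2)u+u_+^p=0,\qquad0\leq\lambda\leq k.
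\end{equation}
Its solutions can be continued to all larger $r$, by Gronwall's inequality for $u'^2+u^2+\frac2{p+1}u_+^{p+1}$. Put
\begin{equation*}
\theta=\frac2{p-1},\qquad b=k-2-2\theta,\qquad w_\ast^{p-1}=\theta(k-2-\theta).
\end{equation*}
The assumptions on $k$ and $p$ give
\begin{equation}\label{focus}
0<b\leq1,\qquad(p-1)w_\ast^{p-1}=2(k-2-\theta)>3.
\end{equation}
In the variables $t=\ln r$ and $w=r^\theta u$, equation \eqref{ode} becomes
\begin{equation}\label{EF}
w''+bw'-w_\ast^{p-1}w+w_+^p+(\lambda e^{2t}-e^{4t})w=0.
\end{equation}
We shall use the energy $H=\frac12w'^2-\frac12w_\ast^{p-1}w^2+\frac1{p+1}w_+^{p+1}$.

\subsection{The singular solution}
If the last term of \eqref{EF} is dropped, then $(w_\ast,0)$ is a stable focus by \eqref{focus}. Choose a scalar product on the phase plane in which the linearization $J$ at this point satisfies $\langle JY,Y\rangle\leq-2\sigma|Y|^2$ with $\sigma>0$. Let $\mathcal U$ be a closed ball for this product, centred at $(w_\ast,0)$ and so small that
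\begin{equation}\label{ball}
w>0,\qquad w'<\theta w,\qquad H<0,\qquad pw^{p-1}-w_\ast^{p-1}\geq3\qquad\text{on }\mathcal U.
\end{equation}
We shrink $\mathcal U$ further and then take $t_0<0$ very negative. Then, for $t\leq t_0$, the Jacobian of the vector field of \eqref{EF} is within $\sigma$ of $J$ on $\mathcal U$, while the field is $O(e^{2t})$ at the centre. Consequently, uniformly in $\lambda\in[0,k]$,
\begin{equation}\label{contr}
\text{for }t\leq t_0,\ \ \mathcal U\text{ is forward invariant and orbits in }\mathcal U\text{ approach each other at rate }e^{-\sigma t}.
\end{equation}
The solutions that start from the centre at time $-n$ therefore converge as $n\to\infty$, uniformly in $\lambda$. Their limit stays in $\mathcal U$ for all $t\leq t_0$. It gives a solution $u^\lambda$ of \eqref{ode} on $(0,\infty)$ which depends continuously on $\lambda$ in $C^1_{\rm loc}$. Near $r=0$, this solution is positive and comparable to $r^{-\theta}$, and its derivative is negative and $O(r^{-\theta-1})$.

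\begin{Lem}\label{Lem51}
There is $\lambda_\ast\in[0,k)$ such that $u_\ast:=u^{\lambda_\ast}$ is positive and nonincreasing, and tends to $0$ at infinity.
\end{Lem}

\begin{proof}
Let $\mathcal Z$ be the set of $\lambda\in[0,k]$ for which $u^\lambda$ has a zero. Zeros are simple, so $\mathcal Z$ is open in $[0,k]$.

For $\lambda=0$, the function $H-\frac12e^{4t}w^2$ is nonincreasing along \eqref{EF} and is negative at $t_0$. At a zero of $w$ it would be nonnegative. Hence $0\notin\mathcal Z$.

For $\lambda=k$, suppose that $u=u^\lambda$ stays positive. The function $\mathcal W=r^{k-1}e^{-r^2}(e^{r^2/2}u)'$ satisfies $\mathcal W'=-r^{k-1}e^{-r^2/2}u^p$, and $\mathcal W(0+)=0$ because $\theta<k-2$. So $\mathcal W\leq-c$ for $r\geq1$. Then $e^{r^2/2}u\to-\infty$, a contradiction. Hence $k\in\mathcal Z$.

Next, if $\lambda\in\mathcal Z$, then $u=u^\lambda$ decreases up to its first zero. Otherwise $u>0$ and $u''\geq0$ at its first critical point $r_1$, so that $u^{p-1}(r_1)\leq r_1^2-\lambda$. The quantity
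\begin{equation*}
\tfrac12u'^2+\tfrac1{p+1}u_+^{p+1}-\tfrac12(r^2-\lambda)u^2
\end{equation*}
is then negative at $r_1$. Its derivative is $-\frac{k-1}ru'^2-ru^2\leq0$, so $u$ cannot vanish afterwards.

Let $\lambda_\ast=\max([0,k]\setminus\mathcal Z)<k$. Then $u_\ast>0$. Letting $\lambda\downarrow\lambda_\ast$, we see that $u_\ast$ is nonincreasing. If its limit at infinity were positive, we would have $(r^{k-1}u_\ast')'\geq cr^{k+1}$ for large $r$, which contradicts $u_\ast'\leq0$.
\end{proof}

\subsection{The matching function}
From now on $\lambda=\lambda_\ast$. Fix $R>1$ with $R^2-\lambda_\ast-p\geq1$ and $u_\ast(R)<1$.

For $0<\beta<1$, the functions $0$ and $\beta e^{R-r}$ are a subsolution and a supersolution of \eqref{ode} on $[R,\infty)$. Hence there is a solution $W_\beta$ between them with $W_\beta(R)=\beta$, and it is positive. On this interval $r^2-\lambda_\ast-ps_+^{p-1}\geq1$ for all $s\leq1$. By the maximum principle, $W_\beta$ is the only solution with values below $1$ that equals $\beta$ at $R$ and tends to $0$ at infinity. In particular $u_\ast=W_{u_\ast(R)}$ on $[R,\infty)$.

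The maximum principle also gives $|W_\beta-W_{\beta'}|\leq|\beta-\beta'|e^{R-r}$. So the difference quotients in $\beta$ converge in $C^1_{\rm loc}$ to the unique decaying solution $\partial_\beta W_\beta$ of the linearized equation that equals $1$ at $R$. By uniqueness this solution depends continuously on $\beta$. Thus $\beta\mapsto W_\beta'(R)$ is of class $C^1$.

Let $u_\alpha$ be the solution of \eqref{ode} with $u_\alpha(0)=\alpha>0$ and $u_\alpha'(0)=0$.

\begin{Lem}\label{Lem52}
There is $\bar\alpha$ such that $u_\alpha>0$ on $[0,R]$ and $u_\alpha(R)<1$ for all $\alpha\geq\bar\alpha$. Moreover, there is a strictly increasing sequence $\alpha_j\geq\bar\alpha$, defined for large $j$, along which the $C^1$ function
\begin{equation*}
F(\alpha):=u_\alpha'(R)-W_{u_\alpha(R)}'(R)
\end{equation*}
satisfies $(-1)^jF(\alpha_j)>0$.
\end{Lem}

\begin{proof}
As $\alpha\to\infty$, the functions $\alpha^{-1}u_\alpha(\alpha^{-1/\theta}r)$ converge in $C^1_{\rm loc}[0,\infty)$ to the radial solution $\hat u$ of $-\Delta\hat u=\hat u_+^p$ with $\hat u(0)=1$. The function $\hat w=r^\theta\hat u$ solves \eqref{EF} without its last term. Along this orbit $H(-\infty)=0$ and $H'=-b\hat w'^2$. Hence $H<0$ and $\hat w>0$, and $(\hat w,\hat w')\to(w_\ast,0)$ by LaSalle's principle. So the orbit lies in the interior of $\mathcal U$ at some time $\hat t$.

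For large $\alpha$, the orbit of $w_\alpha=r^\theta u_\alpha$ therefore lies in $\mathcal U$ at the time $t_\alpha=\hat t-\theta^{-1}\ln\alpha$, and $w_\alpha>0$ before that time. By \eqref{contr} it stays in $\mathcal U$ until $t_0$, and its distance at time $t_0$ from the orbit of $r^\theta u_\ast$ tends to zero. Hence $u_\alpha\to u_\ast$ in $C^1[e^{t_0},R]$. This proves the first assertion.

On $[t_\alpha,t_0]$ the difference $\psi=r^\theta(u_\alpha-u_\ast)$ solves $\psi''+b\psi'+V(t)\psi=0$, where $V\geq2$ by \eqref{ball}. Since $V-b^2/4\geq1$, Sturm's theorem gives a zero of $\psi$ in every subinterval of length $\pi$. Let $n(\alpha)$ be the number of zeros of $\zeta_\alpha=u_\alpha-u_\ast$ in $(0,R)$. We have shown that $n(\alpha)\to\infty$.

The zeros of $\zeta_\alpha$ are simple, and $\zeta_\alpha<0$ near $r=0$, locally uniformly in $\alpha$. So $n(\alpha)$ is finite. For $\alpha'$ close to $\alpha$ we have $n(\alpha')\in\{n(\alpha),n(\alpha)+1\}$, and the second value is possible only if $\zeta_\alpha(R)=0$. For $j\geq n(\bar\alpha)$ let
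\begin{equation*}
\alpha_j=\inf\{\alpha\geq\bar\alpha:n(\alpha)>j\}.
\end{equation*}
It follows that $n(\alpha_j)=j$ and $\zeta_{\alpha_j}(R)=0$. In particular $\alpha_j<\alpha_{j+1}$. Finally $F(\alpha_j)=\zeta_{\alpha_j}'(R)$, and this has the sign $(-1)^j$ because $R$ is the $(j+1)$-st zero of $\zeta_{\alpha_j}$.
\end{proof}

\subsection{Computation of the degree}
For $\alpha\geq\bar\alpha$ let $U_\alpha=u_\alpha$ on $[0,R]$ and $U_\alpha=W_{u_\alpha(R)}$ on $[R,\infty)$. This function lies in the form domain of $A_0$ and depends continuously on $\alpha$ in $L^2\cap L^\infty$. If $\sigma_R$ denotes surface measure on $\{|\xi|=R\}$, then
\begin{equation}\label{jump}
(A_0-\lambda_\ast)U_\alpha=U_\alpha^p+F(\alpha)\sigma_R.
\end{equation}

\begin{proof}[\bf Proof of Lemma \ref{Lem31}]
Let $I_j=(\alpha_j,\alpha_{j+1})$ and $Z_j=\{U_\alpha:\alpha\in I_j,\ F(\alpha)=0\}$. By Lemma \ref{Lem52} and \eqref{jump}, these are nonempty, compact, pairwise disjoint sets of positive radial solutions. Fix $j$ and $g$, and put $G=(A_0-\lambda_\ast)^{-1}\sigma_R$. This is a radial $H^1$ function which is smooth near the origin, so it is bounded.

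\smallskip\noindent
{\bf Step 1.} We claim that, if $\rho$ is small and then $|s|$ is small,
\begin{equation}\label{forced}
\{U\in\overline\cO:U-T(U)=sG\}=\{U_\alpha:\alpha\in I_j,\ F(\alpha)=s\}\subset\cO.
\end{equation}
As $s\to0$, the second set approaches $Z_j$ in $L^2\cap L^\infty$. So it lies in $\cO$, and $g(U_\alpha)=U_\alpha^p$ on it. By \eqref{jump} it is contained in the first set.

For the converse, suppose that $U_n-T(U_n)=s_nG$, where $s_n\to0$ and $U_n\to U\in Z_j$ in $L^2$. Then $g(U_n)\to g(U)$ in $L^2\cap L^N$, and $U_n\to U$ uniformly by \eqref{Linf}. For large $n$ we thus have $g(U_n)=(U_n)_+^p$, $\alpha:=U_n(0)\in I_j$, $U_n(R)>0$, and $U_n<1$ on $[R,\infty)$. Being a radial $H^1$ function, $U_n$ tends to $0$ at infinity. By uniqueness on $[0,R]$ and on $[R,\infty)$, we get $U_n=U_\alpha$, and then $F(\alpha)=s_n$. Since $Z_j$ is compact, this proves \eqref{forced}. The case $s=0$ is the first assertion of the lemma.

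\smallskip\noindent
{\bf Step 2.} By Sard's theorem we may choose a small regular value $s$ of $F$. Since $F$ has opposite signs at the endpoints of $I_j$, the set \eqref{forced} is finite and has an odd number of elements. For small $s$ we also have $\deg(I-T,\cO,0)=\deg(I-T,\cO,sG)$. It remains to show that each element $U=U_\alpha$ of \eqref{forced} has local index $\pm1$.

Let $\mathcal Lh=(A_0-\lambda_\ast)^{-1}(pU^{p-1}h)$, and suppose that $h=\mathcal Lh$ with $h$ radial. Then $h=h(0)\partial_\alpha u_\alpha$ on $[0,R]$ and $h=h(R)\partial_\beta W_\beta$ on $[R,\infty)$, where $\beta=u_\alpha(R)$. The continuity of $h'$ at $R$ gives $h(0)F'(\alpha)=0$. Hence $h=0$, and $I-\mathcal L$ is invertible.

Consider the homotopy
\begin{equation*}
h=t\big(T(U+h)-T(U)\big)+(1-t)\mathcal Lh,\qquad0\leq t\leq1.
\end{equation*}
Suppose that it has solutions $h_n\neq0$ with $h_n\to0$ in $L^2$ and almost everywhere. The function $g$ is bounded, and it is of class $C^1$ near the closure of the range of $U$. So $h_n=(A_0-\lambda_\ast)^{-1}(V_nh_n)$, where $V_n$ is uniformly bounded and $V_n\to pU^{p-1}$ almost everywhere. By compactness, a subsequence of $h_n/\|h_n\|_2$ converges to a nonzero solution of $h=\mathcal Lh$, which is impossible. The local index of $U$ therefore equals the index of $I-\mathcal L$, which is $\pm1$.
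\end{proof}

\appendix
\section{Estimates of directional derivatives in convex domains}

Let $\Omega$ be a smooth bounded convex domain, and write $E=E_{\lambda_1}$. The first lemma compares $\lambda_1$ with the eigenvalues of the sections of $\Omega$. Its proof uses a midpoint comparison in the spirit of Korevaar \cite{Kor}. Related bounds for the first eigenfunction appear in \cite{Beck}.

\begin{Lem}\label{LemA1}
Split the coordinates as $x=(y,z)\in\R^l\times\R^{N-l}$, with $1\leq l<N$. For all $w,\psi\in H_0^1(\Omega)$ with $\|\psi\|_2=1$,
\begin{equation*}
\|\nabla_zw\|_2^2\leq E(w)+\big(E(\psi)+7\|\nabla_z\psi\|_2^2\big)\|w\|_2^2.
\end{equation*}
\end{Lem}

\begin{proof}
Let $\omega=\{y:(y,z_0)\in\Omega\}$ be a nonempty section, with first eigenvalue $\lambda_\omega$. It suffices to show that
\begin{equation}\label{sec}
\lambda_1-\lambda_\omega\leq E(\psi)+7\|\nabla_z\psi\|_2^2,
\end{equation}
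because $\|\nabla_yw\|_2^2\geq(\inf_\omega\lambda_\omega)\|w\|_2^2$. We may assume that $z_0=0$ and $\psi\in C_c^\infty(\Omega)$.

Let $e^{-f_0}$ be the first eigenfunction of $\omega$. Let $e^{-f}$ be the first eigenfunction of a slight dilation of $\Omega$ that contains $\overline\Omega$, with eigenvalue $\lambda'$. Then
\begin{equation*}
\Delta f_0-|\nabla f_0|^2=\lambda_\omega,\qquad\Delta f-|\nabla f|^2=\lambda',
\end{equation*}
the function $f$ is smooth on $\overline\Omega$, and $f_0\to+\infty$ at $\partial\omega$. By convexity of $\Omega$, the function
\begin{equation*}
W(y,z)=\max_{y'\in\omega}\Big[2f\Big(\frac{y+y'}2,\frac z2\Big)-f_0(y')\Big]
\end{equation*}
is well defined in $\Omega$. It is Lipschitz and semiconvex.

Let $(y,z)$ be a point where $W$ is twice differentiable, and let $y'$ be a maximizer. Then $\nabla_yf=\nabla f_0$ at the corresponding points, and
\begin{equation*}
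W(y+h,z+\zeta)\geq2f\Big(\frac{y+y'}2+h,\frac{z+\zeta}2\Big)-f_0(y'+h)
\end{equation*}
for small $(h,\zeta)$, with equality at $(0,0)$. Hence
\begin{equation*}
\nabla W=\nabla f,\qquad\Delta_yW\geq2\Delta_yf-\Delta f_0,\qquad\Delta_zW\geq\tfrac12\Delta_zf,
\end{equation*}
and so
\begin{equation*}
\Delta_yW-|\nabla_yW|^2+4\Delta_zW-2|\nabla_zW|^2\geq2\lambda'-\lambda_\omega.
\end{equation*}
By Alexandrov's theorem this holds almost everywhere. It also holds in distributions, since the singular part of $D^2W$ is nonnegative. Testing with $\psi^2$ and completing the squares, we get
\begin{equation*}
2\lambda'-\lambda_\omega\leq\|\nabla_y\psi\|_2^2+8\|\nabla_z\psi\|_2^2=\lambda_1+E(\psi)+7\|\nabla_z\psi\|_2^2.
\end{equation*}
Letting $\lambda'\to\lambda_1$ gives \eqref{sec}.
\end{proof}

\begin{Lem}\label{LemA2}
In the coordinates \eqref{axes}, there is $C=C(N)$ such that
\begin{equation*}
\|\partial_jw\|_2^2\leq E(w)+CL_j^{-2}\|w\|_2^2\qquad\text{for all }w\in H_0^1(\Omega),\quad j=1,\dots,N.
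\end{equation*}
\end{Lem}

\begin{proof}
We use induction on $j$. By \eqref{iso}, $\Omega$ contains a ball of radius $r_0L_1$. So $\lambda_1\leq CL_1^{-2}$, which gives the case $j=1$.

Let $j\geq2$. For $i<j$, the induction hypothesis for $w=x_i\varphi$ and \eqref{gs} give $\|\partial_i(x_i\varphi)\|_2\leq C$. Hence
\begin{equation}\label{ind}
\|\xi_i\partial_i\tilde\varphi\|_2=\|x_i\partial_i\varphi\|_2\leq C,\qquad i<j.
\end{equation}
Write $\xi=(\xi',\xi'')$ with $\xi'\in\R^{j-1}$. Suppose that $\tilde\varphi(\xi)>0$ and $|\xi''|\leq r_0/2$. For a unit vector $e\in\R^{N-j+1}$, the point $\bar\xi=(0,\xi''+\frac{r_0}2e)$ satisfies $|\bar\xi|\leq r_0$. The function $V=-\ln\tilde\varphi$ is convex, so by \eqref{iso}
\begin{equation*}
\nabla V(\xi)\cdot(\bar\xi-\xi)\leq V(\bar\xi)-V(\xi)\leq C.
\end{equation*}
Since $e$ is arbitrary,
\begin{equation}\label{grad}
|\nabla_{\xi''}\tilde\varphi|\leq C\big(\tilde\varphi+|\xi'\cdot\nabla_{\xi'}\tilde\varphi|\big)\qquad\text{for }|\xi''|\leq r_0/2.
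\end{equation}

Take a cut-off function $\eta$ that equals $1$ for $|\xi''|\leq r_0/4$ and vanishes for $|\xi''|\geq r_0/2$. Put $\psi=\eta(x_j/L_j,\dots,x_N/L_N)\,\varphi$ and $z=(x_j,\dots,x_N)$. Then $\|\psi\|_2\geq c$ by \eqref{iso}, and $E(\psi)\leq CL_j^{-2}$ by \eqref{gs}. By \eqref{ind} and \eqref{grad}, also $\|\nabla_z\psi\|_2^2\leq CL_j^{-2}$. Lemma \ref{LemA1} with $\psi/\|\psi\|_2$ completes the induction.
\end{proof}

\section{Estimate of the Hartree energy under linear maps}

For an invertible $N\times N$ matrix $L$ and $F\geq0$ let
\begin{equation*}
\mathcal I_L(F)=\iint\frac{F(\xi)F(\xi')}{|L(\xi-\xi')|^\mu}d\xi d\xi'.
\end{equation*}
With the notation of Section 4.2, $(\|w\|_{HL}/\|\varphi\|_{HL})^{2q}=\mathcal I_L(|\tilde w|^q)/\mathcal I_L(\tilde\varphi^q)$. Let $F_0$ be the indicator function of $\{|\xi|\leq r_0\}$.

\begin{Lem}\label{LemB}
Let $\mu\leq4$ or $\mu\geq N-\frac2{N-3}$. There is $C=C(N,\mu)$, independent of $L$, such that
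\begin{equation*}
\mathcal I_L(|w|^q)\leq C\,\mathcal I_L(F_0)\,\|\nabla w\|_2^{2q}\qquad\text{for all }w\in H^1(\R^N).
\end{equation*}
\end{Lem}

\begin{proof}
By Fatou's lemma we may assume $w\in C_c^\infty(\R^N)$. Write $\mu=n+\alpha$, where $n\leq N-1$ is an integer and $0\leq\alpha<1$. Let $M:\R^N\to\R^n\times\R$ be linear and onto. For a bounded $F\geq0$ with compact support, let $F_M$ be the density of the image of $F\,d\xi$ under $M$, and put
\begin{equation*}
\mathcal J_M(F)=\int_{\R^n}\int_\R\int_\R\frac{F_M(z,s)F_M(z,s')}{|s-s'|^\alpha}dsds'dz.
\end{equation*}

\smallskip\noindent
{\bf Step 1.} Let $\mathsf G$ be an $(n+1)\times N$ matrix with independent standard Gaussian entries. We claim that
\begin{equation}\label{avg}
\mathbb E\,\mathcal J_{\mathsf GL}(F)=c(\mu)\,\mathcal I_L(F).
\end{equation}
Write $M=(M',M'')$, and let $\gamma_t$ be the centred Gaussian density of variance $t$ on $\R^n$. By Plancherel's theorem in $z$ and the positive definiteness of $|s|^{-\alpha}$, the integrals
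\begin{equation*}
\iint F(\xi)F(\xi')\,\gamma_t\big(M'(\xi-\xi')\big)\,|M''(\xi-\xi')|^{-\alpha}d\xi d\xi'
\end{equation*}
increase to $\mathcal J_M(F)$ as $t\downarrow0$. For $M=\mathsf GL$, the expectation of the kernel at $\zeta=\xi-\xi'$ is $c(t+|L\zeta|^2)^{-n/2}|L\zeta|^{-\alpha}$. Monotone convergence gives \eqref{avg}.

\smallskip\noindent
{\bf Step 2.} By \eqref{avg}, it suffices to prove that
\begin{equation*}
\mathcal J_M(|w|^q)\leq C\mathcal J_M(F_0)\|\nabla w\|_2^{2q}
\end{equation*}
uniformly in $M$. Write $M=TO$, where $T$ is lower triangular and $O$ has orthonormal rows. A change of variables shows that $\mathcal J_M$ equals $\mathcal J_O$ times a factor that does not depend on $F$. After a rotation, we may therefore assume that $M$ is the projection onto the first $n+1$ coordinates. Then $\mathcal J_M(F_0)$ is a fixed positive number.

The one-dimensional Hardy--Littlewood--Sobolev inequality, which is trivial for $\alpha=0$, gives
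\begin{equation*}
\mathcal J_M(|w|^q)\leq C\|w\|^{2q}_{L^{p_1}_{\xi_1}\cdots L^{p_N}_{\xi_N}},\qquad
p_i=\begin{cases}2q,&i\leq n,\\ \frac{2q}{2-\alpha},&i=n+1,\\ q,&i>n+1.\end{cases}
\end{equation*}
Here $\sum_i\frac1{p_i}=\frac{2N-\mu}{2q}=\frac{N-2}2$.

All the $p_i$ are at least $2$. If $\mu\leq4$, this holds because $q\geq2$. Otherwise $N\geq5$ and $\mu\geq N-\frac2{N-3}\geq N-1$. Then $n=N-1$, so the third case does not occur, and $q\geq N+1-\mu=2-\alpha$.

Thus the numbers $a_i=\frac12-\frac1{p_i}$ lie in $[0,\frac12)$ and have sum $1$. Since $\prod_i|\zeta_i|^{a_i}\leq|\zeta|$, we can write $w=\prod_i|\partial_i|^{-a_i}f$ with $\|f\|_2\leq\|\nabla w\|_2$. Each factor $|\partial_i|^{-a_i}$ is either the identity or a one-dimensional Riesz potential. In both cases it is a positive operator that is bounded from $L^2(\R)$ to $L^{p_i}(\R)$. Applying Minkowski's integral inequality in one variable at a time, as in \cite{BP}, we obtain $\|w\|_{L^{p_1}\cdots L^{p_N}}\leq C\|f\|_2$. This completes the proof.
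\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} Y. Bahri, H. Hajaiej, \emph{Infinitely many positive solutions of a Gross--Pitaevskii equation in the presence of a harmonic potential and combined nonlinearities}, arXiv:2201.06764.

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.

\bibitem{Beck} T. Beck, \emph{Localization of the first eigenfunction of a convex domain}, Comm. Partial Differential Equations 46 (2021), 395--412.

\bibitem{BP} A. Benedek, R. Panzone, \emph{The spaces $L^P$, with mixed norm}, Duke Math. J. 28 (1961), 301--324.

\bibitem{BFPS} P. Bizo\'n, F. Ficek, D. E. Pelinovsky, S. Sobieszek, \emph{Ground state in the energy super-critical Gross--Pitaevskii equation with a harmonic potential}, Nonlinear Anal. 210 (2021), 112358.

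\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{BuN} C. Budd, J. Norbury, \emph{Semilinear elliptic equations and supercritical growth}, J. Differential Equations 68 (1987), 169--197.

\bibitem{CLP} D. Cao, P. Luo, S. Peng, \emph{The number of positive solutions to the Brezis--Nirenberg problem}, Trans. Amer. Math. Soc. 374 (2021), 1947--1985.

\bibitem{CG} K. Cerqueti, M. Grossi, \emph{Local estimates for a semilinear elliptic equation with Sobolev critical exponent and application to a uniqueness result}, NoDEA 8 (2001), 251--283.

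\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.

\bibitem{DGP} L. Damascelli, M. Grossi, F. Pacella, \emph{Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 631--652.

\bibitem{Dan} E. N. Dancer, \emph{The effect of domain shape on the number of positive solutions of certain nonlinear equations}, J. Differential Equations 74 (1988), 120--156.

\bibitem{DF} J. Dolbeault, I. Flores, \emph{Geometry of phase space and solutions of semilinear elliptic equations in a ball}, Trans. Amer. Math. Soc. 359 (2007), 4073--4087.

\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation}, arXiv:2611.02980.

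\bibitem{FS} L. Friedlander, M. Solomyak, \emph{On the spectrum of the Dirichlet Laplacian in a narrow strip}, Israel J. Math. 170 (2009), 337--354.

\bibitem{GY} F. Gao, M. Yang, \emph{The Brezis--Nirenberg type critical problem for the nonlinear Choquard equation}, Sci. China Math. 61 (2018), 1219--1242.

\bibitem{Gla} L. Glangetas, \emph{Uniqueness of positive solutions of a nonlinear elliptic equation involving the critical exponent}, Nonlinear Anal. 20 (1993), 571--603.

\bibitem{GW} Z. Guo, J. Wei, \emph{Global solution branch and Morse index estimates of a semilinear elliptic equation with super-critical exponent}, Trans. Amer. Math. Soc. 363 (2011), 4777--4799.

\bibitem{HKW} F. Hadj Selem, H. Kikuchi, J. Wei, \emph{Existence and uniqueness of singular solution to stationary Schr\"odinger equation with supercritical nonlinearity}, Discrete Contin. Dyn. Syst. 33 (2013), 4613--4626.

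\bibitem{Han} Z.-C. Han, \emph{Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 159--174.

\bibitem{Kor} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{KL} M. K. Kwong, Y. Li, \emph{Uniqueness of radial solutions of semilinear elliptic equations}, Trans. Amer. Math. Soc. 333 (1992), 339--363.

\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, Providence, 2001.

\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. 84 (1994), 13--19.

\bibitem{LV} L. Lov\'asz, S. Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms 30 (2007), 307--358.

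\bibitem{Ma} S. Ma, \emph{Uniqueness and classification of positive solutions to Choquard equations}, arXiv:2612.45646.

\bibitem{Miy} Y. Miyamoto, \emph{Structure of the positive solutions for supercritical elliptic equations in a ball}, J. Math. Pures Appl. 102 (2014), 672--701.

\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

\bibitem{SYZ} M. Squassina, M. Yang, S. Zhao, \emph{Local uniqueness of blow-up solutions for critical Hartree equations in bounded domain}, arXiv:2206.12611.

\bibitem{Sri} P. N. Srikanth, \emph{Uniqueness of solutions of nonlinear Dirichlet problems}, Differential Integral Equations 6 (1993), 663--670.

\bibitem{XZZ} J. Xia, C. Zhang, X. Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.

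\bibitem{YYZ} M. Yang, W. Ye, S. Zhao, \emph{Existence of concentrating solutions of the Hartree type Brezis--Nirenberg problem}, J. Differential Equations 344 (2023), 260--324.

\bibitem{YZ} M. Yang, S. Zhao, \emph{Blow-up behavior of solutions to critical Hartree equations on bounded domain}, J. Geom. Anal. 33 (2023), 191.

\bibitem{Zhang} L. Zhang, \emph{Uniqueness of positive solutions of $\Delta u+u+u^p=0$ in a ball}, Comm. Partial Differential Equations 17 (1992), 1141--1164.

\end{thebibliography}

\end{document}
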